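\documentclass[a4paper,10pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{toweraxioms}{Tower axioms}
\newtheorem*{splitaxiom}{Splitting axiom}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assu}{Assumptions}

\newcommand{\ttO}{\mathtt{O}}
\newcommand{\hO}{\widehat{\mathtt{O}}}
\newcommand{\ttV}{\mathtt{V}}
\newcommand{\ttD}{\mathtt{D}}
\newcommand{\Fin}{\mathtt{Fin}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\oQ}{\mathcal{Q}}
\newcommand{\oM}{\mathcal{M}}
\newcommand{\Fr}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mf}{\mathbf{f}}
\newcommand{\mg}{\mathbf{g}}
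\newcommand{\mh}{\mathbf{h}}
\newcommand{\tw}{\mathbf{w}}
\newcommand{\tv}{\mathbf{v}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Un}{\mathsf{Un}}
\newcommand{\Adj}{\mathsf{Adj}}
\newcommand{\Spl}{\mathsf{Spl}}
\newcommand{\Fac}{\mathsf{Fac}}
\newcommand{\QBI}{\mathsf{QBI}}
\newcommand{\WBU}{\mathsf{WBU}}

\title{Partial compositions over arbitrary operadic categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batanin and Markl proved that, over an operadic category subject to five additional axioms, strictly unital $1$-connected operads can be described by binary partial compositions. We determine exactly the operadic categories over which \emph{all} operads admit such a description: three conditions on factorizations of morphisms are necessary and sufficient. As a consequence, once compositions along fibers of grade zero are admitted, their theorem holds without connectivity, strict unitality, a grading or the unique fiber condition.

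The conditions fail for $n$-ordinals, $n\geq 2$. On the other hand, every operadic category with no nonidentity morphisms out of its chosen local terminal objects embeds fully into one that satisfies them, and its operads embed as well. This last hypothesis cannot be omitted.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In an operad one may substitute into all inputs of an operation at once, or into one input at a time. The second description has binary structure maps and quadratic axioms, which is why bar constructions and Koszul duality are based on it. This paper determines the operadic categories over which the two descriptions agree.

\bigskip\noindent{\bf History.}
For classical unital operads the agreement is well known, see \cite{models} and \cite[Proposition~13]{handbook}. Operadic categories and their operads were introduced by Batanin and Markl in \cite{duodel}. In \cite{BM} they defined the binary version, called Markl operads, over operadic categories satisfying
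\[
\Fac\ \&\ \mathsf{BU}\ \&\ \QBI\ \&\ \mathsf{UFib}\ \&\ \mathsf{SGrad},
\]
that is, factorizability, the blow-up axiom, invertibility of quasibijections, the unique fiber condition and strict grading. Their comparison theorem \cite[Theorem~6.5]{BM} identifies the operads and the Markl operads that are \emph{strictly unital} and \emph{$1$-connected}. The same five axioms underlie the Koszul duality of \cite{kodu} and Trnka's description of Markl operads as algebras over a category-colored operad \cite{trnka}.

Two recent works are close to ours. Batanin, Kock and Weber \cite{pita} study factorizations into a quasibijection followed by an order-preserving map. Pimenov and Toledo \cite{nets} observe that maps of $2$-trees need not factor into elementary maps, and enlarge the category of $2$-trees to an operadic category of $2$-nets in which they do. Their construction is for two levels, and the fibers of a factorization may depend on its choice.

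\bigskip\noindent{\bf The setup.}
In \cite{BM}, partial compositions are indexed by order-preserving morphisms with one fiber of positive grade and all other fibers trivial. With this convention connectivity cannot be removed: over the category with a single morphism, operads are monoids while unital Markl operads are merely pointed objects. We therefore admit every morphism whose fibers are trivial outside one specified point, and keep the associativity and equivariance axioms. The resulting notion of a unital Markl operad makes sense over any operadic category $\ttO$, and there is a forgetful functor $\Phi$ from operads to Markl operads.

\bigskip\noindent{\bf Results.}
Theorem~\ref{main} states, with no hypothesis on $\ttO$ or on the operads, that $\Phi$ is an isomorphism of categories if and only if $\ttO$ satisfies three \emph{tower axioms}, and that $\Phi$ is fully faithful if and only if $\ttO$ satisfies the first of them. The tower axioms follow from $\Fac$, $\QBI$ and the weak blow-up axiom $\WBU$, none of which can be omitted from this implication. They also hold in examples that violate $\WBU$ and $\QBI$.

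Under $\Fac\ \&\ \QBI\ \&\ \WBU$, order-preserving partial compositions suffice (Theorem~\ref{ordered}). For the original definition of Markl operads we obtain the comparison without strict unitality and $\mathsf{UFib}$ (Theorem~\ref{positive}); this contains \cite[Theorem~6.5]{BM}. Finally, Theorem~\ref{envelope} enlarges operadic categories to ones satisfying the tower axioms. It applies, for every $n$, to $n$-ordinals with surjections and to $n$-trees with levelwise surjections.

\bigskip\noindent{\bf The plan.}
Section~\ref{s1} fixes notation and describes free operads. Section~\ref{s2} introduces the tower axioms, and Section~\ref{s3} proves the main theorem. Section~\ref{s4} gives a practical test for the axioms, with examples. Section~\ref{s5} returns to the setting of \cite{BM}, and Section~\ref{s6} constructs the enlargement.

\section{Operadic categories and free operads}\label{s1}

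Throughout, $\ttO$ is a small operadic category \cite[Section~1]{BM}. It has a cardinality functor $|-|$ to the skeletal category $\Fin$ of finite sets, and in each component a chosen terminal object of cardinality $1$, called \emph{trivial}. For $R\in\ttO$ and $i\in|R|$ there is a fiber functor $\ttO/R\to\ttO$ lying over that of $\Fin$. It sends $g:S\to R$ to $g^{-1}(i)$, and $f:T\to S$ to $f_i:(gf)^{-1}(i)\to g^{-1}(i)$. Identities have trivial fibers, and the fiber functor over a trivial object is the domain functor. Finally, for $h:W\to T$ and $j\in|S|$ over $i$,
\begin{equation}\label{fib}
f_i^{-1}(j)=f^{-1}(j),\qquad (fh)_i=f_ih_i,\qquad (h_i)_j=h_j .
\end{equation}
Here $|g^{-1}(i)|$ is identified with a subset of $|S|$. A morphism to a local terminal object is written~$!$. A \emph{quasibijection} is a morphism all of whose fibers are trivial. The following facts are standard, cf.~\cite[Section~2]{BM}.

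\begin{lemma}\label{basic}
Let $f,g,h$ and $i$ be as above.
\begin{enumerate}
\item[(i)] If $g^{-1}(i)$ is trivial and $j$ is the point over $i$, then $(gf)^{-1}(i)=f^{-1}(j)$ and $h_i=h_j$.
\item[(ii)] A quasibijection with trivial codomain is an identity.
\item[(iii)] If the fibers of $f$ at all points over $i$ are trivial, then $f_i$ is a quasibijection.
\item[(iv)] Composites of quasibijections, and inverses of invertible ones, are quasibijections.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \eqref{fib} combined with the description of the fiber functor over a trivial object. In (ii) the domain equals the fiber, so it is the trivial object of the same component. Part (iii) follows from \eqref{fib}, and (iv) from (i).
\end{proof}

\noindent{\bf Conventions.}
Operads take values in a symmetric monoidal category $\ttV$. We write morphisms of $\ttV$ as formulas in which each variable occurs once, with the symmetry understood. A family of arguments is tacitly restricted to the indices at which it is needed.

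\medskip
An \emph{$\ttO$-operad} is a family $\oP(T)$, $T\in\ttO$, with units $1$ in $\oP(U)$ for trivial $U$, and with maps $\gamma_f:\oP(S)\otimes\bigotimes_{j}\oP(f^{-1}(j))\to\oP(T)$ for $f:T\to S$, such that
\begin{equation}\label{assoc}
\gamma_f(\gamma_g(x;y);z)=\gamma_{gf}\big(x;(\gamma_{f_i}(y_i;z))_i\big),\qquad
\gamma_{\id}(x;1,\dots,1)=x,\qquad \gamma_!(1;y)=y .
\end{equation}
For a quasibijection $\sigma$ put $\sigma^*x:=\gamma_\sigma(x;1,\dots,1)$. By \eqref{assoc} this makes $\oP$ a presheaf on the category of quasibijections.

Let $X$ be a family of sets indexed by the objects of $\ttO$. The set $\Fr(X)(T)$ of \emph{trees} is defined inductively. It contains a symbol $1$ if $T$ is trivial, and an expression $\langle f,x,(t_j)_j\rangle$ for each $f:T\to S$, $x\in X(S)$ and $t_j\in\Fr(X)(f^{-1}(j))$. Put
\begin{equation}\label{tree}
\gamma_!(1;z):=z,\qquad
\gamma_f\big(\langle g,x,(t_i)_i\rangle;z\big):=\big\langle gf,x,(\gamma_{f_i}(t_i;z))_i\big\rangle ,
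\end{equation}
and identify $x\in X(S)$ with $\langle\id,x,(1)\rangle$, so that $\gamma_f(x;t)=\langle f,x,t\rangle$. This is the usual recursion for a free monoid, applied to Lack's skew monoidal category of collections \cite{lack}.

\begin{lemma}\label{free}
$\Fr(X)$ is the free $\ttO$-operad in sets on $X$.
\end{lemma}

\begin{proof}
We prove $\gamma_h(\gamma_f(t;z);w)=\gamma_{fh}(t;(\gamma_{h_j}(z_j;w))_j)$ by induction on $t$. For $t=1$ both sides are $\gamma_h(z;w)$. For $t=\langle g,x,(t_i)\rangle$ both have the form $\langle gfh,x,\dots\rangle$, and their $i$th entries agree by \eqref{fib} and the induction hypothesis for $t_i,f_i,h_i$. The identity $\gamma_{\id}(t;1,\dots,1)=t$ is proved in the same way. A map $X\to\oP$ must extend by $\langle f,x,t\rangle\mapsto\gamma_f(x;t)$, and this extension is a morphism by \eqref{assoc} and induction.
\end{proof}

The occurrences of elements of $X$ in a tree are its \emph{vertices}. In $\langle g,x,(t_i)\rangle$ the vertex $x$ is the \emph{root}, and its \emph{children} are the roots of those $t_i$ that are not units. The next lemma is read off from \eqref{tree}.

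\begin{lemma}\label{graft}
Let $t=\langle g,x,(t_i)\rangle$. In $\gamma_f(t;z)$ the relation of parent to child within $t$ and within each $z_j$ is unchanged, and the root of each $z_j\neq1$ becomes a child of a vertex of $t$. This vertex is $x$ if and only if $t_{|g|(j)}=1$.
\end{lemma}

\section{Elementary morphisms and towers}\label{s2}

A pair $(\phi,i)$, with $\phi:T\to S$ and $i\in|S|$, is \emph{elementary} if all fibers of $\phi$ outside $i$ are trivial. The fiber over $i$ is arbitrary. Precomposition changes fibers by quasibijections that need not be invertible, so we keep a record of them.

\begin{definition}
A \emph{marked morphism} $\mf=(f,I,r)$ consists of a morphism $f:T\to S$, a set of \emph{marks} $I\subset|S|$ outside which the fibers of $f$ are trivial, and quasibijections $r_i:f^{-1}(i)\to F_i$, $i\in I$, called \emph{decorations}. It is \emph{plain} if all $r_i$ are identities. It is a \emph{floor} if it has at most one mark, and a \emph{proper floor} if it has exactly one.
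\end{definition}

A floor without marks is simply a quasibijection. Let $\mf=(f,K,r):T\to S$ and $\mg=(g,J,s):S\to R$. We call them \emph{disjoint} if $|g|(K)\cap J=\emptyset$, and \emph{joint} otherwise. In the disjoint case Lemma~\ref{basic} allows us to define
\[
\mg\mf:=(gf,\ J\sqcup|g|(K),\ q),\qquad q_j:=s_jf_j\ \ (j\in J),\qquad q_{|g|(k)}:=r_k\ \ (k\in K).
\]
Since $|g|$ is injective outside $|g|^{-1}(J)$, the composite $(\mg\mf)\mh$ is defined if and only if $\mg(\mf\mh)$ is. The two then agree by \eqref{fib} and Lemma~\ref{basic}(i).

For any $g:S\to R$ and $i\in|R|$ we also have the restriction $\mf_i:=(f_i,K\cap|g|^{-1}(i),r)$. By \eqref{fib},
\begin{equation}\label{restr}
(\mf\mh)_i=\mf_i\mh_i .
\end{equation}

If $\oP$ is an operad and $\mf=(f,I,r)$, put
\begin{equation}\label{gammamarked}
\gamma_\mf(x;y):=\gamma_f(x;y'),\qquad y'_i:=r_i^*y_i\ \ (i\in I),\qquad y'_i:=1\ \ (i\notin I).
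\end{equation}
For disjoint $\mg$ and $\mf$, the axioms \eqref{assoc} give
\begin{equation}\label{disj}
\gamma_\mf(\gamma_\mg(x;y);z)=\gamma_{\mg\mf}(x;y,z).
\end{equation}
If $x$ and the $y_i$ are generators of $\Fr(X)$, then $\gamma_\mf(x;y)=\langle f,x,y'\rangle$ with $y'_i=\langle r_i,y_i,(1)\rangle$ for $i\in I$. Thus \emph{this tree determines $\mf$}. Every tree whose other vertices are all children of the root has this form.

\begin{definition}
A \emph{tower} is a sequence of floors
\[
\tw=(\bphi_1,\dots,\bphi_n),\qquad S_0\xleftarrow{\ \bphi_1\ }S_1\longleftarrow\cdots\xleftarrow{\ \bphi_n\ }S_n,\quad n\geq0,
\]
with $\bphi_n$ on top. It is \emph{separated} if its \emph{composite} $\bphi_1\cdots\bphi_n$ is defined. Two towers are \emph{equivalent} if they are connected by the following \emph{moves}, each of which replaces a separated segment by a separated segment with the same composite.
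\begin{enumerate}
\item[(I)] The two segments, possibly empty, contain at most one proper floor each.
\item[(II)] Each segment consists of two proper floors, and the two lower floors have different marks.
\end{enumerate}
\end{definition}

Towers of elementary morphisms and their interchanges come from the construction of free Markl operads in \cite{kodu}. We attach distinct labels to the proper floors and follow them along moves: move (I) keeps the label, and move (II) exchanges the two labels. The proper floors of a separated tower correspond to the marks of its composite, compatibly with moves. Moves preserve separatedness and the composite.

\begin{toweraxioms}\leavevmode
\begin{itemize}
\item[$\Ex$.] Every marked morphism is the composite of a separated tower.
\item[$\Un$.] Separated towers with the same composite are equivalent.
\item[$\Adj$.] Let $\tw$ be a separated tower with composite $(g,J,s)$, and $\bphi=(\phi,k,r)$ a proper floor on top of it with $i:=|g|(k)\in J$. Then $(\tw,\bphi)$ is equivalent to a tower in which the label of $\bphi$ and the label belonging to $i$ sit on adjacent floors.
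\end{itemize}
\end{toweraxioms}

\begin{remark}\label{two}
Suppose that $f$ has two fibers and that $(f,\{1,2\},\id)$ is the composite of a separated tower. Moves (I) reduce this tower to two floors. Hence $f=g\phi$, where one fiber of $g$ is trivial and, over the other point $i$, the quasibijection $\phi_i:f^{-1}(i)\to g^{-1}(i)$ has a left inverse that is a quasibijection.
\end{remark}

\section{Markl operads}\label{s3}

In this section $\ttO$ is arbitrary. The following definition adapts \cite[Definition~6.1]{BM}; all our Markl operads are unital.

\begin{definition}\label{markl}
A \emph{Markl $\ttO$-operad} is a presheaf $\oM$ on the category of quasibijections, with units $1$ in $\oM(U)$ for trivial $U$, and with products
\[
\circ_{\phi,i}:\oM(S)\otimes\oM(\phi^{-1}(i))\to\oM(T)
\]
for elementary $(\phi,i):T\to S$, subject to the following axioms.
\begin{enumerate}
\item[(M1)] For quasibijections $\sigma$ and $\pi$,
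\[
(\sigma^*x)\circ_{\phi,i}y=x\circ_{\sigma\phi,|\sigma|(i)}y,\qquad
\pi^*(x\circ_{\phi,i}y)=x\circ_{\phi\pi,i}\pi_i^*y .
\]
\item[(M2)] If $(\psi,i)$ and $(\phi,j)$ are elementary and $|\psi|(j)=i$, then
\[
(x\circ_{\psi,i}y)\circ_{\phi,j}z=x\circ_{\psi\phi,i}(y\circ_{\phi_i,j}z).
\]
\item[(M3)] If $(\psi',i)$, $(\phi',j)$, $(\psi'',k)$, $(\phi'',l)$ are elementary, $\psi'\phi'=\psi''\phi''$, and $|\psi''|(l)=i\neq k=|\psi'|(j)$, then
\[
(x\circ_{\psi',i}y)\circ_{\phi',j}(\phi''_k)^*z=(x\circ_{\psi'',k}z)\circ_{\phi'',l}(\phi'_i)^*y .
\]
\item[(M4)] $x\circ_{\id,i}1=x$ and $1\circ_{!,1}y=y$.
\end{enumerate}
Morphisms preserve all this structure.
\end{definition}

We omit the index $i$ when it is clear. By (M1) and (M4), $x\circ_\sigma1=\sigma^*x$ for every quasibijection $\sigma$ and every choice of that index.

An operad becomes a Markl operad if we put $x\circ_{\phi,i}y:=\gamma_\phi(x;1,\dots,y,\dots,1)$. Indeed, (M1) and (M3) follow from \eqref{disj}, and (M2) and (M4) from \eqref{assoc}. We obtain a faithful functor $\Phi_\ttV$ from $\ttO$-operads in $\ttV$ to Markl $\ttO$-operads in $\ttV$.

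\begin{theorem}\label{main}
Let $\ttO$ be any operadic category. Let $\ttV_0$ be the category of sets, or of modules over a fixed nonzero commutative ring.
\begin{enumerate}
\item[(a)] The following are equivalent: $\Phi_\ttV$ is fully faithful for every $\ttV$; $\Phi_{\ttV_0}$ is full; $\ttO$ satisfies $\Ex$.
\item[(b)] The following are equivalent: $\Phi_\ttV$ is an isomorphism of categories for every $\ttV$; $\Phi_{\ttV_0}$ is an equivalence; $\ttO$ satisfies $\Ex\ \&\ \Un\ \&\ \Adj$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ordn}
Let $\ttO$ be the category of $n$-ordinals \cite[Section~3]{batanin}, $n\geq2$. Two distinct points of an $n$-ordinal are related by exactly one of the relations $<_p$; call $p$ their level. Morphisms do not lower the level of two points with distinct images, and among three points the least level occurs at least twice. Consider the morphism
\[
f:\{1<_12<_03<_14\}\longrightarrow\{1<_12\}
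\]
with values $1,2,1,2$. Each fiber consists of two points of level $0$. A factorization as in Remark~\ref{two} would pass through three points with levels $0,p,q$, where the two points of level $0$ form a fiber of $g$. Each of these two points is, together with the third point, the image of a pair of level $1$. Hence $p,q\geq1$, which is impossible. So $\Ex$ fails, and there are maps between $n$-operads that preserve units and all partial compositions but are not morphisms of $n$-operads.

No other choice of natural binary operations would help. By Lemma~\ref{free}, such operations in sets are trees with two vertices, and these all have the form $x\circ_\phi r^*y$.
\end{example}

The proof of the theorem uses the operations defined by towers. In a Markl operad put $\mu_\sigma(x):=\sigma^*x$ and $\mu_{(\phi,i,r)}(x;y):=x\circ_{\phi,i}r^*y$. For a tower $\tw$ let $\mu_\tw(x;y)$ be the result of applying these operations to $x$ from the bottom floor up, with one argument for each label.

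\begin{lemma}\label{eval}\leavevmode
\begin{enumerate}
\item[(i)] Equivalent towers define the same operation in every Markl operad.
\item[(ii)] If $\tw$ is separated with composite $\mf$, then $\mu_\tw=\gamma_\mf$ in every operad.
\item[(iii)] Let $x$ be a generator of $\Fr(X)$, and let the trees $t_m$ differ from the units. Then $\tw$ is separated if and only if the roots of all $t_m$ are children of $x$ in $\mu_\tw(x;t)$.
\item[(iv)] If moreover the $t_m$ are generators, two adjacent proper floors are joint if and only if the vertex of the upper one is a child of the vertex of the lower one.
\end{enumerate}
\end{lemma}

\begin{proof}
By functoriality and (M1), a segment with at most one proper floor acts as its composite does. This handles move (I). In the notation of (M3), the two sides of a move (II) are
\[
\big((\psi',i,s'),(\phi',j,s''\phi''_k)\big)\quad\text{and}\quad\big((\psi'',k,s''),(\phi'',l,s'\phi'_i)\big)
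\]
for some $s',s''$. They act in the same way, by (M3) applied to $(s')^*y$ and $(s'')^*z$. This proves (i). Part (ii) follows from \eqref{disj}.

One direction of (iii) follows from (ii). For the other, apply Lemma~\ref{graft} to the lowest floor that is joint with the composite of the floors below it. In (iv), disjoint floors attach both vertices to the tree built below them, by \eqref{disj} and Lemma~\ref{graft}. Joint floors attach the upper vertex to the lower one, by (M2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: sufficiency]
Assume $\Ex$. By Lemma~\ref{eval}(ii), each $\gamma_f$ is a fixed composite of Markl operations. So $\Phi_\ttV$ is fully faithful and injective on objects.

Assume also $\Un$ and $\Adj$, and let $\oM$ be a Markl operad. For a marked morphism $\mf$ put $\mu_\mf:=\mu_\tw$, where $\tw$ is any separated tower with composite $\mf$. This is well defined by Lemma~\ref{eval}(i). Concatenating towers gives, for disjoint $\mg$ and $\mf$,
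\begin{equation}\label{mudisj}
\mu_\mf(\mu_\mg(x;y);z)=\mu_{\mg\mf}(x;y,z).
\end{equation}
For $f:T\to S$ define $\gamma_f:=\mu_{(f,|S|,\id)}$, and define $\gamma_\mf$ by \eqref{gammamarked}. We claim that
\begin{equation}\label{mugamma}
\mu_\mf=\gamma_\mf\qquad\text{for every }\mf=(f,I,r).
\end{equation}
Take a separated tower for $(f,|S|,\id)$. For $i\in I$, compose the decoration of the floor belonging to $i$ with $r_i$. For $i\notin I$ that decoration has a trivial codomain, so the underlying morphism $\phi$ of the floor is a quasibijection; erase its mark. The new tower is separated with composite $\mf$. Since $x\circ_\phi1=\phi^*x$, this proves \eqref{mugamma}.

By \eqref{mugamma} and (M4), the maps $\gamma_f$ satisfy the unit axioms and induce the given Markl structure. It remains to prove associativity. We show that for every marked $\mf:T\to S$ and every $g:S\to R$,
\begin{equation}\label{goal}
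\mu_\mf(\gamma_g(x;y);z)=\gamma_{gf}\big(x;(\mu_{\mf_i}(y_i;z))_i\big).
\end{equation}
If \eqref{goal} holds, for all $g$, for two disjoint marked morphisms $\mf$ and $\mh$, then it holds for $\mf\mh$: apply it twice and use \eqref{mudisj} and \eqref{restr}. By $\Ex$ we may therefore assume that $\mf$ is a floor. If $\mf$ is a quasibijection, \eqref{goal} follows from \eqref{mudisj} and \eqref{mugamma}.

Let then $\mf=\bphi=(\phi,k,r)$ be proper, and put $i:=|g|(k)$. Choose a separated tower $\tw$ for $(g,|R|,\id)$. Regard $x$, the $y_j$ and $z$ for the moment as distinct generators of an operad $\Fr(X)$. There
\begin{equation}\label{left}
\mu_{(\tw,\bphi)}(x;y,z)=\big\langle g\phi,\ x,\ (\gamma_{\bphi_j}(y_j;z))_j\big\rangle ,
\end{equation}
so all $y_j$ are children of $x$, and $z$ is a child of $y_i$. By $\Adj$, the tower $(\tw,\bphi)$ is equivalent to one in which the floors $(\psi',a,s')$ of $y_i$ and $(\phi',b,r')$ of $z$ are adjacent. By Lemmas~\ref{graft} and \ref{eval}, the first of them is the lower one and the two are joint. Replace them by the single floor $(\psi'\phi',a,\id)$, call the resulting tower $\tv$, and put $\bchi:=(s'\phi'_a,|s'|(b),r')$. By (M1) and (M2), the identity
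\begin{equation}\label{merge}
\mu_{(\tw,\bphi)}(x;y,z)=\mu_\tv\big(x;(y_j)_{j\neq i},\mu_{\bchi}(y_i;z)\big)
\end{equation}
holds in every Markl operad.

Read \eqref{merge} first in $\Fr(X)$ and compare it with \eqref{left}. By Lemma~\ref{eval}(iii), $\tv$ is separated. By Lemma~\ref{eval}(ii), its composite is $(g\phi,|R|,q)$, where
\[
q_j=\phi_j\quad(j\neq i),\qquad \bchi\, q_i=\bphi_i .
\]
Now read \eqref{merge} in $\oM$. By \eqref{mugamma}, \eqref{mudisj} and these equalities, its right side is the right side of \eqref{goal}. Thus $\oM$ comes from an operad, and $\Phi_\ttV$ is an isomorphism.
\end{proof}

For the converse we need some control of the free Markl operad $\mathbb{M}(X)$ in sets. Its elements are \emph{terms}, built from the \emph{variables} in $X$ and the units by the operations $\sigma^*$ and $\circ$. Two terms are equal in $\mathbb{M}(X)$ if they are connected by applications of the presheaf axioms and (M1)--(M4) to subterms. These applications preserve the list of variables, and we only consider terms in which no variable is repeated.

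The \emph{value} of a term is its image in $\Fr(X)$. A term without variables is \emph{constant}; its value is a unit, so it belongs to a trivial object. A term with a single variable $y$ has value $r^*y$ for a unique quasibijection $r$. Fix a variable $x_0$. We define \emph{flat} terms $t$ and their labeled towers $\tw(t)$ inductively.
\begin{enumerate}
\item[(F1)] The term $x_0$ is flat, and its tower is empty.
\item[(F2)] If $a$ is flat, so is $\sigma^*a$, with tower $(\tw(a),\sigma)$.
\item[(F3)] If $a$ is flat and $b$ has at most one variable, then $a\circ_{\phi,i}b$ is flat. Its tower is $\tw(a)$ followed by the quasibijection $\phi$ if $b$ is constant, and by the floor $(\phi,i,r)$ labeled $y$ if $b$ has value $r^*y$.
\item[(F4)] If $a$ is constant and $b$ is flat, then $a\circ_!b$ is flat, with tower $\tw(b)$.
\end{enumerate}
The value of a flat term $t$ is $\mu_{\tw(t)}$ applied to $x_0$ and the labels. A subterm of $t$ is flat if it contains $x_0$, and has at most one variable otherwise.

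\begin{lemma}\label{flat}
Let $t'$ arise from a flat term $t$ by one application of an axiom, in either direction. Then $t'$ is flat and $\tw(t')$ is equivalent to $\tw(t)$, respecting labels, or else $\tw(t)$ has two adjacent joint proper floors.
\end{lemma}

\begin{proof}
If the rewritten subterm does not contain $x_0$, it lies in a term $b$ of (F3) or a term $a$ of (F4). The variables and the value of that term do not change, so neither does the tower. Otherwise the rewritten subterm is flat, and $\tw(t)$ is its tower followed by floors depending only on the surrounding term. We may thus assume that $t$ and $t'$ are the two sides of an axiom, with terms $a,b,c$ in place of $x,y,z$. The axiom $1\circ_!b=b$ is covered by (F4), so we leave it aside.

Suppose that $x_0$ occurs in $a$. If the axiom is (M2) and neither $b$ nor $c$ is constant, its right side is not flat. So $t$ is its left side, and $\tw(t)$ ends with two joint proper floors. In all other cases both sides are flat, and their towers consist of $\tw(a)$ followed by separated segments that do not depend on $a$. Replacing $a$ by a new variable and taking values shows that these segments have the same composite. Either they contain at most one proper floor each, or the axiom is (M3) and each consists of two proper floors, in opposite orders. So they differ by a move.

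Suppose that $x_0$ occurs in $b$ or $c$. Flatness of either side forces $a$ to be constant, so $a$ belongs to a trivial object. This excludes (M3), which needs two points $i\neq k$. In the first identity of (M1), $\sigma$ is an identity and both sides are flat with tower $\tw(b)$. In the second, $\pi_i=\pi$ and both are flat with tower $(\tw(b),\pi)$. In (M2), $\phi_i=\phi$, and each side is flat exactly when $b\circ_\phi c$ is, with the same tower.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: necessity]
Assume that $\Phi_{\ttV_0}$ is full. Let $D\subset\Fr(X)$ consist of the trees $t\circ t'$ in which neither $t$ nor $t'$ is a unit. By (M1), $D$ is stable under quasibijections. Put
\[
\oQ(T):=\big(\Fr(X)(T)\setminus D(T)\big)\sqcup\{*\},
\]
and let $p:\Fr(X)\to\oQ$ send $D$ to $*$ and fix the other trees. The quasibijections act on $\oQ$, compatibly with $p$ and fixing $*$.

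Define $\gamma_f$ on $\oQ$ to be $*$ if at least two arguments differ from the units. In the remaining cases put $\gamma_!(1;t):=t$ and $\gamma_f(t;1,\dots,1):=f^*t$. Then $\oQ$ is an operad. Indeed, both sides of the associativity axiom are $*$ if some argument is $*$ or if two arguments differ from the units. Otherwise the axiom is the image under $p$ of the same axiom in $\Fr(X)$.

The map $p$ is a morphism of Markl operads. By fullness, applied to $p$ or to its linearization, $p$ is a morphism of operads. So if $\mf$ has at least one mark and $x,y_i$ are distinct generators, then $p(\gamma_\mf(x;y))=*$, that is,
\[
\gamma_\mf(x;y)=t\circ_{\phi,k}t'
\]
with $t,t'$ different from the units. All vertices of this tree other than $x$ are children of $x$. By Lemma~\ref{graft}, $t'=r^*y_i$ for some $i$ and $r$, and $t=\gamma_\mg(x;(y_j)_{j\neq i})$ for some $\mg$ disjoint from $\bphi:=(\phi,k,r)$. By \eqref{disj}, $\mf=\mg\bphi$. Induction on the number of marks proves $\Ex$.

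Assume now that $\Phi_{\ttV_0}$ is an equivalence. Then $\mathbb{M}(X)$, or its linearization, is isomorphic to the Markl operad underlying an operad. Hence every identity between terms that holds in all operads holds in $\mathbb{M}(X)$.

Let $\tw,\tw'$ be separated towers with the same composite. The terms $\mu_\tw(x_0;y)$ and $\mu_{\tw'}(x_0;y)$ are flat, with towers $\tw$ and $\tw'$. By Lemma~\ref{eval}(ii) they are connected by applications of axioms. A separated tower has no adjacent joint floors, so Lemma~\ref{flat} shows step by step that $\tw$ and $\tw'$ are equivalent. This proves $\Un$.

Finally let $\tw$, $\bphi$ and $i$ be as in $\Adj$. By $\Ex$ there is a separated tower $\tv$ with composite $(g\phi,J,q)$, where $q_i=\id$ and $q_j=s_j\phi_j$ for $j\neq i$. By \eqref{assoc}, every operad satisfies
\[
\mu_{(\tw,\bphi)}(x_0;y,z)=\mu_\tv\big(x_0;(y_j)_{j\neq i},\ (s_i^*y_i)\circ_{\phi_i,k}r^*z\big).
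\]
The left term is flat and the right one is not. By Lemma~\ref{flat}, some tower equivalent to $(\tw,\bphi)$ has two adjacent joint proper floors. By Lemma~\ref{eval}, their labels are a parent and its child in the value of the left term. The only such pair of labels is $y_i,z$. This proves $\Adj$.
\end{proof}

\section{The splitting axiom}\label{s4}

We now give a condition that is easy to check and implies the tower axioms. Let $\mf=(f,I,r)$ and $i\in I$. A \emph{splitting of $\mf$ at $i$} is a factorization $\mf=\mg\bphi$ in which $\bphi$ is a proper floor whose mark lies over $i$. A morphism $(\mg,\bphi)\to(\mg',\bphi')$ of splittings is a quasibijection $\sigma$ with $\mg=\mg'\sigma$ and $\bphi'=\sigma\bphi$.

\begin{splitaxiom}[$\Spl$]
For every $\mf$ and every mark $i$, the category of splittings of $\mf$ at $i$ is nonempty and connected.
\end{splitaxiom}

\begin{proposition}\label{spl}
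Assume $\Spl$. For each linear order of the marks of $\mf$ there is a separated tower with composite $\mf$ whose proper floors appear in this order, and it is unique up to moves \textup{(I)}. Moreover,
\[
\Spl\ \Longrightarrow\ \Ex\ \&\ \Un\ \&\ \Adj .
\]
\end{proposition}

\begin{proof}
We use induction on the number of marks, the case of none being clear. For existence, split at the last mark $i$. For uniqueness, moves (I) make the top floor proper. The tower $(\tw,\bphi)$ then determines a splitting at $i$, and by induction its class modulo moves (I) depends only on this splitting. A morphism $\sigma$ of splittings yields a move from $(\tw',\sigma,\bphi)$ to $(\tw',\sigma\bphi)$. By connectedness there is just one class.

Take a tower all of whose floors are proper. Applying existence to the composite of two adjacent floors, we obtain a move (II) that transposes them. So towers for different orders are equivalent, which proves $\Un$. For $\Adj$, replace $\tw$ by an equivalent tower whose top floor belongs to $i$.
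\end{proof}

Call a class $\ttD$ of morphisms \emph{straightening} if, for each $f:T\to S$ and each family of morphisms $\pi_i:f^{-1}(i)\to F_i$, $i\in|S|$, there is a unique factorization $f=\bar f\omega$ with $\bar f\in\ttD$ and $\omega_i=\pi_i$ for all $i$. A marked morphism is then \emph{straight} if it is plain and its underlying morphism lies in $\ttD$.

\begin{lemma}\label{straight}
Suppose that $\ttO$ has a straightening class. Then each marked morphism factors uniquely as $\mf=\bar{\mf}\sigma$, with $\bar{\mf}$ straight and $\sigma$ a quasibijection. Moreover, $\ttO$ satisfies $\Spl$.
\end{lemma}

\begin{proof}
A factorization $\mf=\bar{\mf}\sigma$ of this kind is the same as a factorization $f=\bar f\sigma$ with $\bar f\in\ttD$, $\sigma_j=r_j$ for $j\in I$, and $\sigma_j=\id$ otherwise. Such a $\sigma$ is a quasibijection by \eqref{fib}. This proves the first claim.

Likewise, a splitting $(\mg,\bphi)$ at $i$ with $\mg$ straight is the same as a factorization $f=g\phi$ with $g\in\ttD$, where $\phi_i$ is the map to the trivial object, $\phi_j=r_j$ for $j\in I\setminus\{i\}$, and $\phi_j=\id$ otherwise. So there is exactly one such splitting. Every splitting $(\mg,\bphi)$ maps to it, by means of the factorization $\mg=\bar{\mg}\sigma$.
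\end{proof}

We call $\mf=\bar{\mf}\sigma$ the \emph{straightening} of $\mf$. It is a decorated form of the strong, or pita, factorization of \cite{BM,pita}.

Recall three axioms from \cite[Section~2]{BM}. A morphism $f$ is \emph{order-preserving} if $|f|$ is. The axiom $\Fac$ says that every morphism is a quasibijection followed by an order-preserving map, and $\QBI$ that quasibijections are invertible. The weak blow-up axiom $\WBU$, a special case of $\mathsf{BU}$, says that for every \emph{order-preserving} $f$ and all $\pi_i:f^{-1}(i)\to F_i$ there is a unique factorization $f=\bar f\omega$ with $\bar f$ order-preserving and $\omega_i=\pi_i$.

\begin{corollary}\label{blowup}
Under $\Fac\ \&\ \QBI\ \&\ \WBU$ the order-preserving morphisms form a straightening class. Consequently $\Phi_\ttV$ is an isomorphism for every $\ttV$.
\end{corollary}

\begin{proof}
Write $f=\phi\sigma$ with $\phi$ order-preserving and $\sigma$ an invertible quasibijection. The factorizations $f=\bar f\omega$ with $\omega_i=\pi_i$ correspond, by $\omega'=\omega\sigma^{-1}$, to the factorizations $\phi=\bar f\omega'$ with $\omega'_i=\pi_i(\sigma_i)^{-1}$. Apply $\WBU$, and then Lemma~\ref{straight}, Proposition~\ref{spl} and Theorem~\ref{main}.
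\end{proof}

\begin{example}
Partial orders on the sets $\bar n=\{1,\dots,n\}$ and monotone maps form an operadic category, whose fibers carry the induced orders. The projections of lexicographic sums form a straightening class, so $\Spl$ holds. Both $\QBI$ and $\WBU$ fail. Indeed, the identity map from the discrete to a linear order on $\bar2$ is a noninvertible quasibijection, while $\WBU$ forces order-preserving quasibijections to be identities \cite[Corollary~2.6]{BM}.
\end{example}

\begin{example}
The axiom $\Spl$ is not necessary. Let $\ttO\subset\Fin$ consist of the sets with at most $N$ elements, $N\geq2$. Its operads are truncated operads with nullary operations. The map $\bar N\to\bar2$ with fibers $\bar N$ and $\bar0$ has no splitting at the empty fiber.

Call an order of the marks admissible if the towers in $\Fin$ given by Proposition~\ref{spl} lie in $\ttO$. This depends only on the order, since moves (I) introduce no new cardinalities. Orders in which the empty fibers come first are admissible, because the cardinalities first decrease and then increase. Moving an empty fiber one step earlier preserves admissibility. So all admissible orders are connected by adjacent transpositions, and $\Ex$ and $\Un$ hold. In $\Adj$ the fiber over $i$ is nonempty and may be put last, so $\Adj$ holds as well.
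\end{example}

\begin{example}
No hypothesis of Corollary~\ref{blowup} can be omitted. Consider the subcategory of $\Fin$ with objects $\bar1,\bar2,\bar4$ whose morphisms are the identities, the maps to $\bar1$, and one map $f:\bar4\to\bar2$ with fibers $\bar2,\bar2$. It violates $\Ex$, by Remark~\ref{two}. It satisfies $\Fac\ \&\ \QBI$ if $f$ is order-preserving, and $\WBU\ \&\ \QBI$ if it is not.

For $\QBI$, start with the operadic category of the sets $\bar n$ with a weight in $\{0,1,2\}$ on each pair of points, and of the maps that do not lower the weight of pairs with distinct images. Let $A,B$ be $\bar2$ with weights $0,1$ respectively, and let $\tau:A\to B$ be the transposition. For $a,b$ in the chain $A\to B\to\bar1$, let $a*b$ be the ordinal sum with weight $2$ between the summands. Let $T$ be $\bar4$ with all weights $0$, and let $\sigma:T\to B*B$ have values $2,4,1,3$.

The maps $\tau$ and $\sigma$, the componentwise maps $a*b\to a'*b'$, and the maps to $\bar1$ generate an operadic subcategory that satisfies $\Fac$. Its order-preserving maps are the identities, the maps to $\bar1$, and the componentwise maps built from these. The axiom $\WBU$ is immediate for the first two kinds and holds componentwise for the third. But $T\to\bar1*\bar1$ has fibers $A,A$ and factors through neither $A*\bar1$ nor $\bar1*A$. Since there is no map $B\to A$, the axiom $\Ex$ fails.
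\end{example}

\begin{example}
Neither $\Un$ nor $\Adj$ is redundant. Let $C$ be a poset with a strictly monotone map $d:C\to\mathbb{N}^2$. Form an operadic category whose objects are the natural numbers, of cardinality $1$, and the elements of $C$, of cardinality $2$. For $n\geq m$ there is a morphism $n\to m$ with fiber $n-m$. For $c\geq c'$ there is a morphism $c\to c'$ over $\id_{\bar2}$ with fibers $d(c)-d(c')$. Finally, each $c$ maps to the trivial object $0$.

Let $C$ consist of two chains that share only their ends and are otherwise incomparable. If both chains have values $(0,0),(1,0),(1,1)$, only $\Un$ fails. If the values are $(0,0),(1,0),(1,1),(2,1)$ and $(0,0),(2,0),(2,1)$, only $\Adj$ fails, namely for the longer chain. Both claims follow by listing the towers, because the quasibijections are identities and a move (II) is possible only when one of the two marked fibers is $0$.
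\end{example}

\section{Order-preserving partial compositions}\label{s5}

This section compares Definition~\ref{markl} with the conventions of \cite{BM}.

\begin{assu}
The category $\ttO$ satisfies $\Fac\ \&\ \QBI\ \&\ \WBU$, and straightening refers to the class of order-preserving morphisms. In particular, order-preserving quasibijections are identities.
\end{assu}

An \emph{ordered Markl operad} is defined as in Definition~\ref{markl}, but with order-preserving elementary morphisms only, and with (M1) replaced by
\begin{equation}\label{M1'}
\omega^*(x\circ_{\phi'',j}y)=(\sigma^*x)\circ_{\phi',i}\omega_j^*y
\end{equation}
whenever $\phi''\omega=\sigma\phi'$ for quasibijections $\omega,\sigma$, and $j=|\sigma|(i)$.

\begin{theorem}\label{ordered}
For every $\ttV$, the category of all $\ttO$-operads is isomorphic to the category of ordered Markl $\ttO$-operads.
\end{theorem}

\begin{proof}
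By Corollary~\ref{blowup} it suffices to show that an ordered Markl operad extends uniquely, and naturally, to a Markl operad. For a proper floor with straightening $\bphi=\bar{\bphi}\pi$ put
\[
\mu_{\bphi}(x;y):=\pi^*(x\circ_{\bar\phi}y),\qquad\text{and let}\quad x\circ_{\phi,i}y:=\mu_{(\phi,i,\id)}(x;y).
\]
These formulas are forced by (M1). They extend the given products, so (M4) holds. By uniqueness of straightening, $\mu_{\bphi\rho}=\rho^*\mu_{\bphi}$ for every quasibijection $\rho$.

Let $(\phi,i,\id)$ have straightening $\bar{\bphi}\pi$. Take quasibijections $\sigma$ and $r$, and let $\bphi''\omega$ be the straightening of $\sigma(\bar\phi,i,r)$. Then $\bphi''(\omega\pi)$ is the straightening of $\sigma(\phi,i,r)$. Applying $\pi^*$ to \eqref{M1'}, we get
\[
\mu_{\sigma(\phi,i,r)}(x;y)=(\sigma^*x)\circ_{\phi,i}r^*y .
\]
With $r=\id$ this is the first identity of (M1). With $\sigma=\id$ it shows that $\mu$ has the same meaning as in Section~\ref{s3}, so that $\mu_{\bphi\rho}=\rho^*\mu_{\bphi}$ gives the second identity. Hence moves (I) do not change the operation of a tower.

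For (M2), straighten the plain floor of $\psi$, so that $\psi=\bar\psi\pi$ and $\pi_i=\id$. By (M1), replacing $(\psi,\phi)$ by $(\bar\psi,\pi\phi)$ changes neither side. So we may assume that $\psi$ is order-preserving. Now straighten $\phi=\bar\phi\rho$. By (M1) and the equality $(\rho_i)_j=\rho_j=\id$, axiom (M2) for $(\psi,\phi)$ results from applying $\rho^*$ to (M2) for $(\psi,\bar\phi)$.

For (M3) we must show invariance under moves (II). By straightening from the bottom up, moves (I) turn either side into a tower $(\bar{\bpsi},\bar{\bphi},\pi)$ with $\bar{\bpsi},\bar{\bphi}$ straight. The composite $\bar{\bpsi}\bar{\bphi}$ is straight, since its decorations are order-preserving quasibijections. So $\bar{\bpsi}\bar{\bphi}$ and $\pi$ are the same for both sides, and the order-preserving case of (M3) applies.
\end{proof}

Assume from now on that $\ttO$ is also \emph{strictly graded}. This means that objects have grades $e(T)\in\mathbb{N}$, that $e(T)-e(S)$ is the sum of the grades of the fibers of any $f:T\to S$, and that this sum vanishes exactly when $f$ is invertible. The objects of grade $0$ are then the local terminal ones.

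We call the unital Markl operads of \cite[Section~6]{BM} \emph{positive}. Such an operad is a presheaf on \emph{all} isomorphisms, with units, and with products only for the order-preserving elementary morphisms whose distinguished fiber has positive grade. These products satisfy (M2), (M3) and $1\circ_!y=y$. Put $\eta_u:={!}^*1$ for local terminal $u$. The remaining axiom is
\begin{equation}\label{X}
(\sigma^*x)\circ_{\phi',i}y=\omega^*\Big(x\circ_{\phi'',j}(\omega_j^*)^{-1}\big(\eta_{\sigma^{-1}(j)}\circ_{\phi'_j}y\big)\Big)
\end{equation}
whenever $\phi''\omega=\sigma\phi'$ for isomorphisms $\omega,\sigma$, and $j=|\sigma|(i)$. If $\sigma$ is a quasibijection, this is Axiom~(iii) of \cite[Definition~6.1]{BM}. The general form is postulated there for unital operads and is used in the proof of the comparison theorem, so we include it in the definition.

\emph{Extended units} of an $\ttO$-operad $\oP$ are elements $\eta_u$ of $\oP(u)$, for all local terminal $u$, which agree with the units on trivial objects and satisfy $\gamma_!(\eta_v;\eta_t)=\eta_u$ whenever $!:u\to v$ has fiber $t$. An operad of either kind is \emph{$1$-connected} if its unit maps are isomorphisms.

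\begin{remark}
Unlike \cite{BM}, we treat extended units as additional structure, preserved by morphisms, because they need neither exist nor be unique. For example, over the operadic Grothendieck construction of a group $G$, linear operads are $G$-graded algebras. An algebra concentrated in the neutral degree has no extended units if it is nonzero and $G\neq1$. The group algebra has one family of extended units for each character of $G$. Theorem~\ref{ordered} applies to both.
\end{remark}

\begin{theorem}\label{positive}
Let $\ttO$ be strictly graded and satisfy $\Fac\ \&\ \QBI\ \&\ \WBU$. The category of $1$-connected $\ttO$-operads with extended units is isomorphic to the category of $1$-connected positive Markl $\ttO$-operads.
\end{theorem}

The isomorphism preserves the maps $y\mapsto\eta_u\circ_!y$, and strict unitality says that these are identities in positive grades. Restricting to such operads gives \cite[Theorem~6.5]{BM}.

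\begin{proof}
Let $\oP$ have extended units. For an isomorphism $\omega$ put $\omega^*x:=\gamma_\omega(x;\eta,\dots,\eta)$. By \eqref{assoc},
\[
\omega^*\gamma_g(x;y)=\gamma_{g\omega}\big(x;(\omega_k^*y_k)_k\big).
\]
Since $\omega^*\eta=\eta$, this defines a presheaf on isomorphisms. Both sides of \eqref{X} equal $\gamma_{\sigma\phi'}$ evaluated on $x$, on $\eta\circ_{\phi'_j}y$ at $j$, and on extended units elsewhere. So $\oP$ gives a positive Markl operad.

Conversely, let $\oM$ be positive and $1$-connected, so that every $\eta_u$ is an isomorphism. An order-preserving elementary $\phi$ whose fiber $u$ has grade $0$ is invertible, and we define its product by $x\circ_\phi\eta_u:=\phi^*x$. We check that this gives an ordered Markl operad.

The instances of the axioms in which all distinguished fibers have positive grade are given. Those in which all have grade $0$ follow from functoriality and $\omega^*\eta=\eta$. Up to the symmetry of (M3), three mixed instances of (M2) and (M3) remain:
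\begin{gather*}
\phi^*(x\circ_\psi y)=x\circ_{\psi\phi}\phi_i^*y,\qquad
(\psi^*x)\circ_\phi z=x\circ_{\psi\phi}(\eta\circ_{\phi_i}z),\\
(\phi')^*(x\circ_{\psi'}y)=((\psi'')^*x)\circ_{\phi''}y .
\end{gather*}
They are the cases $(\omega,\sigma)=(\phi,\id)$, $(\id,\psi)$ and $(\phi',\psi'')$ of \eqref{X}. In the last one we use that $\phi'_i$ is an identity and that the fiber of $\psi''$ over $i$ is trivial.

By Theorem~\ref{ordered}, $\oM$ is an operad. The $\eta_u$ are extended units, since $\eta_v\circ_!\eta_t={!}^*\eta_v=\eta_u$. The induced action of isomorphisms agrees with the given one on quasibijections and on order-preserving elementary isomorphisms. These generate all isomorphisms, as one sees by straightening a tower and using additivity of the grade. Starting instead from $\oP$, we recover all its order-preserving partial compositions, and hence $\oP$ itself. The two constructions are thus inverse to each other, and their formulas show that they preserve morphisms.
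\end{proof}

\section{The splitting envelope}\label{s6}

When $\Ex$ fails, one may try to adjoin the missing objects, as Pimenov and Toledo \cite{nets} do for $2$-trees. We do this by adjoining formal composites of objects. The resulting category has many noninvertible quasibijections, and we make no claim about Koszul duality over it.

\begin{theorem}\label{envelope}
Suppose that every morphism of $\ttO$ with trivial domain is an identity. Then $\ttO$ is a full operadic subcategory of an operadic category $\hO$ satisfying $\Spl$. For operads in sets or in modules, restriction to $\ttO$ has a fully faithful left adjoint. Thus $\ttO$-operads form a full coreflective subcategory of the category of Markl $\hO$-operads.
\end{theorem}

\begin{proof}
\emph{Objects.} Each object of $\hO$ will have a color, which is a component of $\ttO$. Trivial objects of $\ttO$ are objects of $\hO$, and they will be its trivial objects. Given a nontrivial $S\in\ttO$ and objects $a_i$, $i\in|S|$, colored by the components of $\id_S^{-1}(i)$, there is an object $S[a]$. Its color is the component of $S$, and its cardinality is the ordinal sum of the $|a_i|$. For trivial $S$ we put $S[a]:=a_1$.

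\emph{Morphisms.} These are defined by recursion on the codomain. There is one morphism from each object to the trivial object of its color. For nontrivial $R$, a morphism into $R[b]$ has a domain $S[a]$ with $S$ nontrivial, and is a family
\[
g[\alpha],\qquad g:S\to R,\qquad \alpha_j:g^{-1}(j)[a]\to b_j\quad(j\in|R|).
\]
For trivial $R$ we put $g[\alpha]:=\alpha_1$. By hypothesis $S$ is nontrivial whenever $R$ is, so $g[\alpha]$ is defined for every morphism $g$ of $\ttO$. Identities are $\id[\id]$. For $h[\beta]:R[b]\to Q[c]$ put
\begin{equation}\label{comp}
h[\beta]\,g[\alpha]:=(hg)\big[(\beta_k\,g_k[\alpha])_k\big].
\end{equation}
For $l\in|c_k|$, the fiber of $h[\beta]$ at $l$ is that of $\beta_k$, and the fiber map of $g[\alpha]$ relative to $h[\beta]$ is that of $g_k[\alpha]$ relative to $\beta_k$. These are recursive definitions for nontrivial $Q$ and tautologies for trivial $Q$. Over a trivial object, the fiber functor is the domain functor.

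\emph{Axioms.} The ordered subsets $|g^{-1}(j)[a]|$ partition $|S[a]|$, and we let $|g[\alpha]|$ be the union of the maps $|\alpha_j|$. Composition and fibers then lie over those of $\Fin$. For a further morphism $f[\delta]$ into $S[a]$, equations \eqref{comp} and \eqref{fib} give
\[
g_k[\alpha]\,f_k[\delta]=(gf)_k\big[(\alpha_j\,f_j[\delta])_j\big].
\]
So the passage from $g[\alpha]$ to $g_k[\alpha]$ preserves composition, and it clearly preserves identities. By \eqref{fib}, the fibers of $g_k[\alpha]$ are the corresponding fibers of $g[\alpha]$, and the fiber maps of $f_k[\delta]$ relative to $g_k[\alpha]$ are those of $f[\delta]$ relative to $g[\alpha]$.

Consequently the unit laws, associativity, functoriality of fibers and the identities \eqref{fib}, for a chain ending with $h[\beta]$, reduce to the same statements for chains ending with the $\beta_k$. They are trivial for chains ending in a trivial object, so they hold by induction. The fibers of identities are trivial, also by induction. Thus $\hO$ is an operadic category. The assignments $T\mapsto T[(\id_T^{-1}(i))_i]$ and $g\mapsto g[!]$ embed $\ttO$ as a full operadic subcategory.

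\emph{Splitting.} For $B\in\hO$ and suitably colored objects $F_l$, $l\in|B|$, we define a morphism $p:B(F)\to B$ with fibers $F_l$. If $B$ is trivial, it is $!:F_1\to B$. If $B=R[b]$, it is $\id[(p_j)_j]:R[(b_j(F))_j]\to R[b]$.

Given $\alpha:A\to B$ and $\pi_l:\alpha^{-1}(l)\to F_l$, there is a unique $\omega$ with $p\omega=\alpha$ and $\omega_l=\pi_l$. For trivial $B$ it is $\pi_1$. Otherwise the claim follows by induction from the formula $p\,g[(\omega_j)_j]=g[(p_j\omega_j)_j]$. So the maps $p$ form a straightening class, and $\Spl$ holds by Lemma~\ref{straight}.

\emph{Operads.} Let $\oP$ be an $\ttO$-operad. We extend it by a Yoneda argument. The fibers of a morphism $\alpha:T\to A$ with $T\in\ttO$ lie in $\ttO$. Let $\widehat{\oP}(A)$ consist of the families of maps, multilinear in the case of modules,
\[
x_\alpha:\prod_l\oP(\alpha^{-1}(l))\to\oP(T),\qquad \alpha:T\to A,\ T\in\ttO,
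\]
such that $x_{\alpha f}\big((\gamma_{f_l}(z_l;w))_l\big)=\gamma_f(x_\alpha(z);w)$ for all $f$ in $\ttO$. For $\beta:A\to B$ put
\[
\gamma_\beta(x;y)_\alpha(z):=x_{\beta\alpha}\big(((y_l)_{\alpha_l}(z))_l\big).
\]
By \eqref{fib} this family again satisfies the condition, and these compositions are associative, with the families of identity maps as units. For $S\in\ttO$, the map $x\mapsto(\gamma_f(x;-))_f$ is a bijection $\oP(S)\to\widehat{\oP}(S)$, with inverse $x\mapsto x_{\id}(1,\dots,1)$. By \eqref{assoc} it identifies $\oP$ with the restriction of $\widehat{\oP}$.

The left adjoint sends $\oP$ to the $\hO$-operad $L\oP$ presented by the elements and relations of $\oP$. The unit $\oP\to L\oP|_\ttO$ is injective, because the isomorphism just constructed factors through it. By Lemma~\ref{free}, each element of $L\oP(T)$ is the value of a tree with vertices in $\oP$, or a linear combination of such values. For $T\in\ttO$, fullness shows that these trees involve only morphisms of $\ttO$, so the unit is also surjective. Hence $L$ is fully faithful. The last claim follows from Proposition~\ref{spl} and Theorem~\ref{main}.
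\end{proof}

\begin{example}
The hypothesis cannot be omitted: the category of \emph{all} $2$-trees \cite[Section~1]{duodel} is not a full operadic subcategory of any operadic category satisfying $\Ex$.

Recall that a $2$-tree is an order-preserving map $\bar m\to\bar n$, of cardinality $\bar m$. Morphisms are commutative squares that preserve the order of $\bar n$ and of each preimage in $\bar m$. The fiber at a point consists of the preimages of that point and of its image. Put
\[
T:=\id_{\bar2},\qquad S:=(\bar2\to\bar1),\qquad S':=(\bar3\to\bar1).
\]
Let $f:T\to S$ be the morphism with $|f|=\id$, which is the example of \cite{nets}. Let $h:S\to S'$ be the injection that misses the point $2$. For $i=1,2$ let $p^i:S'\to S$ be the retraction of $h$ sending $2$ to $i$, and let $h^i:U\to(p^i)^{-1}(i)$ be the induced fiber map of $h$.

In any operadic category containing the $2$-trees, $N_i(F):=(h^i\,!_F)^{-1}(2)$ defines a functor on the component of $U$. By \eqref{fib}, every morphism $g$ into $S$ satisfies
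\[
N_1(g^{-1}(1))=(hg)^{-1}(2)=N_2(g^{-1}(2)).
\]
Taking $g=\id$ gives $N_i(U)=(\bar0\to\bar1)$, and taking $g=f$ gives $N_i(f^{-1}(i))=(\bar0\to\bar2)$. Suppose that $f=g\phi$ as in Remark~\ref{two}. One fiber of $g$ is trivial, so $N_i(g^{-1}(i))=(\bar0\to\bar1)$ for both $i$. For one $i$, the fiber $f^{-1}(i)$ is a retract of $g^{-1}(i)$. By fullness, $(\bar0\to\bar2)$ would then be a retract of $(\bar0\to\bar1)$ among $2$-trees, which is false.
\end{example}

\end{document}
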